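\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bB}{\mathbb B}
\newcommand{\bI}{\mathbb I}
\newcommand{\cD}{\mathcal D}
\newcommand{\wW}{\widetilde W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\Cin}{Cin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The localization limit of nonconvex peridynamic energies]{The localization limit of nonconvex peridynamic energies and its dependence on the kernel}
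\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonconvex energies of bond-based peridynamics as the range of interaction tends to zero. Mengesha and Scott showed that their $\Gamma$-limits are local integral functionals, and bounded the density between two functions that differ in general. We identify the density by a cell formula, for every sequence of concentrating radial kernels. We then prove that it is the quasiconvex envelope of the pointwise limit for every bond potential if and only if the mass of the kernels on dyadic annuli tends to zero uniformly. Fractional kernels have this property. For potentials that are convex in the squared stretch, we compute the limit explicitly for all radially nonincreasing kernels in two and three dimensions. Finally, we show that for harmonic springs the limit depends on the kernel, and that it may fail to exist.
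\end{abstract}

\maketitle

\section{Introduction}

Let an elastic body fill a bounded domain $\Omega\subset\R^d$. In Silling's bond-based peridynamics \cite{Silling}, any two points $x,y$ of the body are joined by a spring. A deformation $v$ multiplies the length of this spring by $|\cD v(y,x)|$, where $\cD v(y,x)=(v(y)-v(x))/|y-x|$. The stored energy is
\begin{equation}\label{Fn}
F_n(v)=\int_\Omega\int_\Omega\rho_n(y-x)\,W(\cD v(y,x))\dd y\dd x .
\end{equation}
The kernels $\rho_n$ concentrate at the origin as $n\to\infty$. Typical bond potentials are
\begin{equation}\label{model}
W(z)=\Phi\big(m^{-1}\big||z|^m-1\big|\big),\qquad m\ge1,
\end{equation}
with $\Phi$ convex, nondecreasing, and zero only at $0$. They include harmonic springs, $W(z)=(|z|-1)^2$, and the quartic potential $W(z)=(|z|^2-1)^2$. None of them is convex, because each vanishes exactly on the unit sphere.

For a fixed smooth $v$, the energies converge to $\int_\Omega\wW(\nabla v)\dd x$, where
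\[
\wW(\bF)=\fint_{\Sp}W(\bF\omega)\dd\omega .
\]
The natural candidate for the density of the $\Gamma$-limit is therefore the quasiconvex envelope $Q\wW$. It is the correct density under convexity-type hypotheses, by results of Ponce \cite{Ponce} and of Bellido, Mora-Corral and Pedregal \cite{BMP}; see also \cite{BCM}. These hypotheses exclude \eqref{model}.

Mengesha and Scott \cite{MS} treated \eqref{model} when $\Phi$ has power growth, giving a partial answer to a question from \cite{Ponce}. They proved that a subsequence of $F_n$ $\Gamma$-converges to $\int_\Omega f_\infty(\nabla v)\dd x$ for some quasiconvex $f_\infty$. For $m=1$ they showed that
\begin{equation}\label{MSbounds}
\fint_{\Sp}\Phi\big((|\bF\omega|-1)_+\big)\dd\omega\le f_\infty(\bF)\le Q\wW(\bF),
\end{equation}
and similar bounds hold for $m>1$. The bounds determine the zero set of $f_\infty$, and they agree when $d=1$. For $d\ge2$ they differ in general. The same paper studies linearization; the question it leaves there, on convergence of minimizers, is answered in \cite{Scott}.

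In this paper we ask what $f_\infty$ is, whether it depends on the kernels, and when it equals $Q\wW$. The answers reflect a competition between two kinds of oscillation. If a deformation oscillates on a scale much longer than the bonds, then the bonds see only its gradient, and the lowest energy it can reach is $Q\wW$. Oscillations on the scale of the bonds may do better. We show that they cannot if the bond lengths are spread over many orders of magnitude, and that otherwise they do for a suitable potential. For the usual potentials and monotone kernels they do not help either, but for a different reason, which is a rearrangement inequality on the sphere.

Section \ref{sec:main} states the results, and Section \ref{sec:loc} proves the cell formula. Section \ref{sec:scales} characterizes the kernels for which the density is always $Q\wW$. Section \ref{sec:density} contains the explicit formula and the example of kernel dependence. The inequalities on the sphere are proved in the appendix.

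\section{Statement of main results}\label{sec:main}

We fix $d\ge2$, $N\ge1$, $p\in(1,\infty)$ and a bounded Lipschitz domain $\Omega\subset\R^d$. The symbol $\fint\cdots\dd\omega$ denotes the average over $\Sp$, and $\pi_d(t)=c_d(1-t^2)^{(d-3)/2}$ is the probability density of $\omega_1$ on $(-1,1)$. We write $\hat\xi=\xi/|\xi|$ and $D_\xi v(x)=(v(x+\xi)-v(x))/|\xi|$. Symmetric matrices are ordered as quadratic forms.

A \emph{kernel} is a nonnegative radial function $\rho$ on $\R^d$ with integral $1$. We let $\mu_\rho$ be the distribution of $|\xi|$ under $\rho(\xi)\dd\xi$. As in \cite{MS}, we always assume that
\begin{equation}\label{A}\tag{A}
\mu_{\rho_n}((\delta,\infty))\to0\qquad\text{for every }\delta>0 .
\end{equation}
The potential $W:\R^N\to[0,\infty)$ is only required to satisfy, for some $c>0$,
\begin{equation}\label{W}\tag{W}
W(z)\ge c|z|^p-c^{-1},\qquad |W(z)-W(z')|\le c^{-1}(1+|z|+|z'|)^{p-1}|z-z'| .
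\end{equation}
This holds for \eqref{model} when $\Phi$ has growth of order $p/m$.

We regard $F_n$ as a functional on $L^p(\Omega;\R^N)$ with values in $[0,\infty]$, and all $\Gamma$-limits are taken in the strong topology of this space. Given a density $f$, we set $I_f(v)=\int_\Omega f(\nabla v)\dd x$ if $v\in W^{1,p}(\Omega;\R^N)$, and $I_f(v)=+\infty$ otherwise.

Let $\bF\in\R^{N\times d}$, and let $\phi\in L^p_{\rm loc}(\R^d;\R^N)$ be periodic with respect to $T\Z^d$ for some $T>0$. With $\T^d=\R^d/\Z^d$, we define
\[
E_\rho(\bF,\phi)=\fint_{(0,T)^d}\int_{\R^d}\rho(\xi)\,W\big(\bF\hat\xi+D_\xi\phi(x)\big)\dd\xi\dd x,
\qquad
f_\rho(\bF)=\inf_{\phi\in L^p(\T^d;\R^N)}E_\rho(\bF,\phi).
\]

\begin{theorem}\label{thm:cell}
The sequence $F_n$ $\Gamma$-converges if and only if $f_{\rho_n}$ converges pointwise, and this always happens along a subsequence. The $\Gamma$-limit is then $I_{f_\infty}$, where $f_\infty=\lim_nf_{\rho_n}$ is quasiconvex and $f_\infty\le Q\wW$.

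If $\rho_n=\delta_n^{-d}\rho(\cdot/\delta_n)$ with $\delta_n\to0$, then the whole sequence converges, and $f_\infty(\bF)$ is the infimum of $E_\rho(\bF,\phi)$ over periodic $\phi$ of all periods $T$.
\end{theorem}

The next result is expressed through the largest mass that a kernel puts on one scale,
\[
\kappa(\rho)=\sup_{r>0}\int_{r<|\xi|\le2r}\rho(\xi)\dd\xi .
\]

\begin{theorem}\label{thm:scales}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\kappa(\rho_n)\to0$.
\item For every $W$ satisfying \eqref{W}, $F_n$ $\Gamma$-converges to $I_{Q\wW}$.
\item The same holds for every $W$ satisfying \eqref{W} of the form $W(z)=\Phi(||z|-1|)$, with $\Phi$ strictly increasing and $\Phi(0)=0$.
\end{enumerate}
Moreover, with $\beta=\min\{1,p-1\}$ and $C=C(d,N,p,W)$, every kernel satisfies
\begin{equation}\label{rate}
f_\rho(\bF)\ge Q\wW(\bF)-C\kappa(\rho)^{\beta/(p+1)}(1+|\bF|^p).
\end{equation}
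\end{theorem}

The fractional kernel $C(1-s)|\xi|^{p-sp-d}\chi_{B(0,1)}$ has $\kappa=1-2^{-p(1-s)}$. As $s\to1$, the upper bound in \eqref{MSbounds} is therefore the exact limit, for every $\Phi$ allowed in \cite{MS}. On the other hand, the dilations of a fixed kernel never satisfy (i). For these we have the following result.

\begin{theorem}\label{thm:explicit}
Let $N=d$ and let $W(z)=g(|z|^2)$ satisfy \eqref{W}, with $g$ convex on $[0,\infty)$. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $d\in\{2,3\}$ and each $\rho_n$ is radially nonincreasing;
\item each $|\xi|^{d-2}\rho_n(\xi)$ is radially nonincreasing;
\item $d\in\{2,3\}$ and $W(z)=(|z|^2-1)^2$, with no further condition on the kernels;
\item $\kappa(\rho_n)\to0$.
\end{enumerate}
Then the whole sequence $F_n$ $\Gamma$-converges to $I_{f_\infty}$, where
\begin{equation}\label{formula}
f_\infty(\bF)=Q\wW(\bF)=\min_{\bB\ge\bF^T\bF}\ \fint g(\omega\cdot\bB\omega)\dd\omega .
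\end{equation}
\end{theorem}

In \eqref{model}, the function $g$ is convex for every $\Phi$ when $m=2$. When $m=1$, it is convex if $\Phi'(t)/(1+t)$ is nondecreasing, and so for $\Phi(t)=t^p$ with $p\ge2$. Case (c) is the motivating example of \cite{MS}. Its limit is the relaxed St.\ Venant--Kirchhoff energy, studied in \cite{LR}.

Theorem \ref{thm:scales} shows that the convexity of $g$ cannot simply be dropped in case (a). The monotonicity of the kernels cannot be dropped either.

\begin{theorem}\label{thm:gap}
Let $N=d\in\{2,3\}$ and $W(z)=(|z|-1)^2$. Let $\rho$ be the normalized indicator function of $\{a<|\xi|<1\}$, with $a<1$ close enough to $1$, and let $\rho_n=n^d\rho(n\,\cdot)$. Then
\[
f_\infty(\lambda e_1\otimes e_1)<Q\wW(\lambda e_1\otimes e_1)\qquad\text{for all large }\lambda .
\]
Consequently, there are kernels satisfying \eqref{A} for which $F_n$ has no $\Gamma$-limit.
\end{theorem}

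Thus \cite[Theorem 2.2]{MS}, which is stated for the whole sequence, has to be read up to a subsequence, as in its proof.

We now relate these results to earlier work. For dilations of a fixed kernel, asymptotic cell formulas are known from the theory of convolution-type functionals \cite{AABPT}. Theorem \ref{thm:cell} gives such a formula for all kernels, and its proof follows the blow-up method of Fonseca and M\"uller \cite{FM}. The sufficiency part of Theorem \ref{thm:scales} rests on the principle, going back to Dorronsoro \cite{Dor}, that a Sobolev function is nearly affine at most scales. Separation of scales for fractional energies with oscillating coefficients was studied in \cite{BBD,BMS}, and the role of the logarithmic distribution of bond lengths is emphasized in \cite{BMS}. The second equality in \eqref{formula} is the relaxation formula of Pipkin \cite{Pipkin} and of Le Dret and Raoult \cite{LR}; what is new is the first. To our knowledge, Theorems \ref{thm:scales}--\ref{thm:gap} have not appeared before.

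One case is left undecided. Suppose that $\Phi$ is convex but $g$ is not, as for $m=1$ and $\Phi(t)=t^p$ with $p<2$. For dilations of a monotone kernel we then have the cell formula, but we do not know whether it reduces to $Q\wW$.

\section{The localization limit}\label{sec:loc}

We write $\|\cdot\|_p$ for the norm of $L^p(\T^d)$, and $[\phi]_\rho^p=\int\rho(\xi)\|D_\xi\phi\|_p^p\dd\xi$. We fix a standard mollifier $\eta$ supported in $B(0,1)$ and set $\eta_s=s^{-d}\eta(\cdot/s)$. The first lemma is a variant of the estimates in \cite{PoncePoincare}.

\begin{lemma}\label{lem:transl}
For every kernel $\rho$, every $\phi\in L^p(\T^d;\R^N)$ and every $s$ with $\mu_\rho((0,s])>0$,
\[
\sup_{|y|\le s}\|\phi(\cdot+y)-\phi\|_p^p+\|\phi-\eta_s*\phi\|_p^p+s^p\|\nabla(\eta_s*\phi)\|_p^p\le\frac{Cs^p[\phi]_\rho^p}{\mu_\rho((0,s])}.
\]
\end{lemma}

\begin{proof}
The first term controls the other two. The function $\gamma(y)=\|\phi(\cdot+y)-\phi\|_p$ is subadditive. The sum of two independent uniform unit vectors has a density proportional to $|y|^{-1}(4-|y|^2)^{(d-3)/2}$, which is bounded below on $B(0,1)$. Hence $\fint_{B(0,r)}\gamma\le C\fint\gamma(r\omega)\dd\omega$. For $|y|\le r/2$, averaging $\gamma(y)\le\gamma(y')+\gamma(y-y')$ over $y'\in B(0,r/2)$ gives $\gamma(y)\le C\fint\gamma(r\omega)\dd\omega$.

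If $r\le s$ and $|y|\le s$, then $y$ is a sum of at most $3s/r$ vectors of length at most $r/2$. Therefore $\gamma(y)^p\le Cs^p\fint\|D_{r\omega}\phi\|_p^p\dd\omega$. Integrate this over $r\in(0,s]$ against $\mu_\rho$.
\end{proof}

Since $E_\rho(\bF,0)=\wW(\bF)$, only those $\phi$ with $E_\rho(\bF,\phi)\le\wW(\bF)$ matter in the cell problem. By \eqref{W}, they satisfy
\begin{equation}\label{apriori}
[\phi]_\rho^p\le C(1+|\bF|^p).
\end{equation}

\begin{proposition}\label{prop:sub}
Every subsequence has a further subsequence along which $f_{\rho_n}$ converges pointwise to a quasiconvex function $f\le Q\wW$, and $F_n$ $\Gamma$-converges to $I_f$.
\end{proposition}

\begin{proof}
\emph{Step 1 (The density).} Let $f_{n,j}(\bF)=\inf\{E_{\rho_n}(\bF,\phi):\|\phi\|_p\le1/j\}$. Then $0\le f_{n,j}\le\wW$. By \eqref{W}, \eqref{apriori} and H\"older's inequality,
\[
|f_{n,j}(\bF)-f_{n,j}(\bG)|\le C(1+|\bF|+|\bG|)^{p-1}|\bF-\bG| .
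\]
We pass to a subsequence along which $f_{n,j}\to f_j$ locally uniformly for each $j$. The $f_j$ increase to a function $f$ that obeys the same bounds. By a diagonal argument, for each $\bF$ there are $\phi_n\to0$ in $L^p(\T^d)$ with $E_{\rho_n}(\bF,\phi_n)\to f(\bF)$.

\emph{Step 2 (Upper bound).} The upper $\Gamma$-limit is lower semicontinuous, and $I_f$ is continuous on $W^{1,p}$. By density, we may thus assume that $v$ is Lipschitz on $\R^d$ and affine, with gradient $\bF_i$, on finitely many disjoint open sets $A_i$ that fill $\Omega$ up to a null set. Let $\phi_{n,i}$ be the sequence from Step 1 for $\bF_i$. Choose compact sets $K_i\subset A_i$, a small $\delta>0$, and $\zeta_i\in C_c^\infty(A_i;[0,1])$ equal to $1$ within distance $\delta$ of $K_i$. For $y\in\T^d$ set
\[
v_n^y=v+\sum_i\zeta_i\,\phi_{n,i}(\cdot+y).
\]
Then $v_n^y\to v$ in $L^p(\Omega)$, uniformly in $y$. If $x\in K_i$ and $|\xi|<\delta$, then $D_\xi v_n^y(x)=\bF_i\hat\xi+D_\xi\phi_{n,i}(x+y)$. For all $x$ and $\xi$,
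\[
|D_\xi v_n^y(x)|^p\le C_v\Big(1+\sum_i|D_\xi\phi_{n,i}(x+y)|^p\Big)+C_{v,\zeta}\sum_i|\phi_{n,i}(x+y+\xi)|^p .
\]
We integrate in $y$. By \eqref{A}, the bonds with $|\xi|\ge\delta$ contribute $o(1)$. Using \eqref{apriori} for $x\notin\bigcup K_i$, we get
\[
\int_{\T^d}F_n(v_n^y)\dd y\le\sum_i|K_i|\,E_{\rho_n}(\bF_i,\phi_{n,i})+C_v\Big|\Omega\setminus\bigcup_iK_i\Big|+o(1).
\]
For each $n$, pick a $y$ at which $F_n(v_n^y)$ does not exceed this average. Letting $K_i$ exhaust $A_i$ shows that the upper $\Gamma$-limit at $v$ is at most $I_f(v)$.

\emph{Step 3 (Lower bound).} Let $v_n\to v$ in $L^p(\Omega)$, and assume without loss of generality that $F_n(v_n)$ has a finite limit. Then $\iint\rho_n|\cD v_n|^p$ is bounded, which implies $v\in W^{1,p}(\Omega)$ by \cite{BBM,PoncePoincare}. Along a subsequence, the functions $x\mapsto\int_\Omega\rho_n(y-x)W(\cD v_n(y,x))\dd y$ converge weakly-$*$ to a measure $\nu$ on $\Omega$, and $\nu(\Omega)\le\lim F_n(v_n)$.

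Let $Q_\ell$ be the cube of side $\ell$ centered at $x_0$. For almost every $x_0$, the ratios $\ell^{-d}\nu(Q_\ell)$ and $\ell^{-d}\nu(\overline{Q}_\ell)$ tend to the finite density $\nu'(x_0)$ as $\ell\to0$. Also $\int_{Q_\ell}|v-a|^p=o(\ell^{d+p})$ for an affine map $a$ with gradient $\bF=\nabla v(x_0)$. It suffices to prove that $\nu'(x_0)\ge f_j(\bF)$ for each $j$.

Let $\eps\in(0,1/3)$, and let $\ell$ be small with $1/\ell\in\mathbb N$. Take $\zeta\in C_c^\infty(Q_{(1-\eps)\ell};[0,1])$ with $\zeta=1$ on $Q_{(1-2\eps)\ell}$ and $|\nabla\zeta|\le C/(\eps\ell)$. Let $\phi_n$ be the $\ell\Z^d$-periodic extension of $\zeta(v_n-a)$. If $\ell$ is small enough, then $\|\phi_n\|_p\le1/j$ for all large $n$. By \eqref{A}, the bonds with $|\xi|\ge\eps\ell/4$ contribute $o(1)$ to $E_{\rho_n}(\bF,\phi_n)$. For shorter bonds, $\bF\hat\xi+D_\xi\phi_n=D_\xi v_n$ on $Q_{(1-3\eps)\ell}$, while on the rest of $Q_\ell$
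\[
W(\bF\hat\xi+D_\xi\phi_n)\le C\big(1+|\bF|^p+W(D_\xi v_n)+(\eps\ell)^{-p}|v_n-a|^p\big).
\]
Letting $n\to\infty$, we obtain
\[
\ell^df_j(\bF)\le\nu(\overline{Q}_\ell)+C\nu(\overline{Q}_\ell\setminus Q_{(1-3\eps)\ell})+C\eps\ell^d(1+|\bF|^p)+C(\eps\ell)^{-p}\int_{Q_\ell}|v-a|^p .
\]
Divide by $\ell^d$, and let $\ell\to0$ and then $\eps\to0$.

\emph{Step 4 (The cell formula).} Being a $\Gamma$-limit, $I_f$ is lower semicontinuous. So $f$ is quasiconvex \cite{Dacorogna}, and $f\le\wW$ gives $f\le Q\wW$. Clearly $\limsup_nf_{\rho_n}\le f$.

Conversely, let $\phi_n$ be almost minimizers for $f_{\rho_n}(\bF)$ with mean zero. By \eqref{apriori}, \eqref{A} and Lemma \ref{lem:transl},
\[
\limsup_n\sup_{|y|\le s}\|\phi_n(\cdot+y)-\phi_n\|_p\le C_{\bF}\,s\qquad\text{for every }s>0 .
\]
Hence $(\phi_n)$ is bounded and precompact in $L^p(\T^d)$, and each limit point $\phi$ lies in $W^{1,p}(\T^d)$. Apply Step 3 on the unit cube to $\bF x+\phi_n$. Along a subsequence converging to $\phi$, this gives
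\[
\liminf_nE_{\rho_n}(\bF,\phi_n)\ge\int_{\T^d}f(\bF+\nabla\phi)\dd x\ge f(\bF).
\]
Thus $f_{\rho_n}\to f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
The functional $I_f$ determines $f$. So the first part follows from Proposition \ref{prop:sub} and the Urysohn property of $\Gamma$-convergence \cite{DalMaso}.

For dilations, let $f^\sharp(\bF)$ be the infimum of $E_\rho(\bF,\cdot)$ over all periods. Rescaling gives $f_{\rho_n}\ge f^\sharp$. If $\phi$ is periodic, then $v_n=\bF x+\delta_n\phi(x/\delta_n)$ tends to $\bF x$ in $L^p(\Omega)$, and $\limsup F_n(v_n)\le|\Omega|E_\rho(\bF,\phi)$. Hence every subsequential limit density equals $f^\sharp$.
\end{proof}

\section{Kernels spread over many scales}\label{sec:scales}

In this section we prove Theorem \ref{thm:scales}. The implication (ii)$\Rightarrow$(iii) is trivial.

\subsection{Sufficiency}
For a function $G$ on $\T^d$, we compare its average along a bond with its mollification at the length of that bond:
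\[
TG(x,\xi)=\int_0^1G(x+t\xi)\dd t-(\eta_{|\xi|}*G)(x).
\]

\begin{lemma}\label{lem:affine}
For every kernel, $\int\rho(\xi)\|TG(\cdot,\xi)\|_p^p\dd\xi\le C\kappa(\rho)^\beta\|G\|_p^p$.
\end{lemma}

\begin{proof}
On the mode $e^{ik\cdot x}$, the operator $T$ acts as multiplication by $a(k,\xi)=\int_0^1e^{itk\cdot\xi}\dd t-\hat\eta(|\xi|k)$. We have
\[
|a(k,\xi)|\le2|k||\xi|,\qquad |a(k,\xi)|\le\min\{1,2/|k\cdot\xi|\}+C/(|k||\xi|).
\]
Since $\pi_d$ is bounded near $0$, it follows that $\fint|a(k,r\omega)|^2\dd\omega\le C\min\{r|k|,(r|k|)^{-1}\}$. Each interval $2^j<r|k|\le2^{j+1}$ has $\mu_\rho$-measure at most $\kappa(\rho)$. Summing over $j\in\Z$ gives $\int\rho(\xi)|a(k,\xi)|^2\dd\xi\le C\kappa(\rho)$, uniformly in $k$.

So $T$ has norm at most $C\kappa(\rho)^{1/2}$ from $L^2(\T^d)$ to $L^2(\dd x\,\rho\dd\xi)$. On $L^1$ and on $L^\infty$ its norm is at most $2$. The Riesz--Thorin theorem finishes the proof.
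\end{proof}

\begin{proof}[Proof of \eqref{rate} and of {\rm(i)}$\Rightarrow${\rm(ii)}]
Write $\kappa=\kappa(\rho)$, $\eps=\kappa^{\beta/(p+1)}$ and $L=1+|\bF|^p$. We may assume that $\kappa<1$. Choose $s$ with $\mu_\rho((0,s])=\eps$. Let $\phi$ satisfy \eqref{apriori}, and put $u=\eta_s*\phi$. By Lemma \ref{lem:transl},
\[
\|\nabla u\|_p^p+s^{-p}\|\phi-u\|_p^p\le CL/\eps .
\]
Define
\[
R(x,\xi)=D_\xi\phi(x)-\nabla(\eta_{|\xi|}*u)(x)\hat\xi=D_\xi(\phi-u)(x)+T(\nabla u)(x,\xi)\hat\xi .
\]
A dyadic sum shows that $\int_{r>s}(s/r)^p\dd\mu_\rho\le2\kappa$. Together with Lemma \ref{lem:affine}, this gives
\[
\int_{|\xi|>s}\rho(\xi)\|R(\cdot,\xi)\|_p^p\dd\xi\le CL\kappa^\beta/\eps=CL\eps^p .
\]
In $E_\rho(\bF,\phi)$ we discard the bonds with $|\xi|\le s$, and subtract $R$ from the argument of $W$ in the others. By \eqref{W} and H\"older's inequality, the subtraction costs at most $CL\eps$. Integrating over the directions of the bonds, we find
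\[
E_\rho(\bF,\phi)\ge\int_{r>s}\int_{\T^d}\wW\big(\bF+\nabla(\eta_r*u)\big)\dd x\dd\mu_\rho(r)-CL\eps\ge(1-\eps)\,Q\wW(\bF)-CL\eps .
\]
This proves \eqref{rate}. Under (i), every density given by Proposition \ref{prop:sub} therefore equals $Q\wW$, and (ii) follows.
\end{proof}

\subsection{Necessity}
We construct a potential that favors a staircase over every affine map or mixture of affine maps with the same mean gradient. It is built from
\[
\psi(t)=\psi_0(t)-\psi_0(2t),\qquad\psi_0(t)=\operatorname{Re}\,(1+it)^{-2}=\frac{1-t^2}{(1+t^2)^2}.
\]
The function $\psi$ is even and Lipschitz, with $\psi(0)=0$, $|\psi(t)|\le C/(1+t^2)$ and $\int_\R\psi=0$.

\begin{lemma}\label{lem:psi}
We have $\fint\psi(a\cdot\omega)\dd\omega\ge0$ for all $a\in\R^d$, and $\sum_{j\in\Z}\psi(j/r)<0$ for all $r>0$.
\end{lemma}

\begin{proof}
The mean of $\psi_0(t\cos\theta)$ over $\theta$ is $(1+t^2)^{-3/2}$, which decreases in $|t|$. So the mean of $\psi(t\cos\theta)$ is nonnegative. Taking $a$ parallel to $e_1$ and averaging first over rotations in the $(\omega_1,\omega_2)$-plane gives the first claim. The identity $\sum_j(z+j)^{-2}=\pi^2/\sin^2(\pi z)$ yields $\sum_j\psi_0(j/r)=(\pi r/\sinh\pi r)^2$. This is strictly decreasing in $r$, which gives the second claim.
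\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)}]
Suppose that (i) fails. Along a subsequence there are $r_n$ with $\mu_{\rho_n}((r_n,2r_n])\ge\kappa_0>0$, and $r_n\to0$ by \eqref{A}. We may assume that the distribution of $|\xi|/r_n$ under $\rho_n$ converges weakly to a probability measure $\nu$ on the compact interval $[0,\infty]$. Then $\nu([1,2])\ge\kappa_0$.

\emph{Step 1 (The staircase).} Let $\psi^r$ be the piecewise linear interpolant of $\psi$ with nodes $\Z/r$, and let $\psi^\infty=\psi$. Since $\psi(0)=0$, we have $|\psi^r(t)|\le C/(1+t^2)$ uniformly in $r$. As $\lambda\to\infty$, it follows that
\[
\lambda\fint\psi^r(\lambda\omega_1)\dd\omega=\int_{-\lambda}^{\lambda}\psi^r(t)\pi_d(t/\lambda)\dd t\longrightarrow\pi_d(0)\int_\R\psi^r ,
\]
boundedly in $r\in(0,\infty]$. Indeed, the range $|t|>\lambda/2$ contributes $O(1/\lambda)$. The limit is zero for $r=\infty$, and it is negative for finite $r$ by Lemma \ref{lem:psi}. We can therefore fix $\lambda$ such that
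\[
-2\gamma:=\int_{(0,\infty]}\fint\psi^r(\lambda\omega_1)\dd\omega\dd\nu(r)<0 .
\]

Let $u$ be a mollification of $t\mapsto\lfloor\lambda t\rfloor$. It is nondecreasing, and $u(t)-\lambda t$ has period $1/\lambda$. The function
\[
\mathcal E(r)=\fint_0^{1/\lambda}\fint\psi\Big(\frac{u(t+r\omega_1)-u(t)}r\Big)\dd\omega\dd t
\]
extends continuously to $[0,\infty]$. The increment of $\lfloor\lambda t\rfloor$ over a displacement $y$ takes the two integer values nearest to $\lambda y$, and its mean is $\lambda y$. So, as the width of the mollifier tends to zero, $\mathcal E(r)\to\fint\psi^r(\lambda\omega_1)\dd\omega$ for $r\in(0,\infty]$. Also $\mathcal E(0)\to0$, because $\psi$ is bounded and $\psi(0)=0$. We fix the width so that $\int\mathcal E\dd\nu\le-\gamma$.

\emph{Step 2 (The potential).} Let $K=1+\operatorname{Lip}\psi$ and $\varphi(t)=Kt+\psi(t)$ for $t\ge0$. This function is strictly increasing and $2K$-Lipschitz. For $\eps\in(0,1)$ put
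\[
\Phi(t)=\varphi(\eps t)+\eps(\eps t)^p,\qquad W(z)=\Phi(||z|-1|).
\]
Then $W$ belongs to the class in (iii). Moreover, $W(z/\eps)\ge\varphi(|z|)-2K\eps$ for all $z$, and $W(z/\eps)\le\varphi(|z|)+C_u\eps$ for $|z|\le\operatorname{Lip}u$.

Fix a unit vector $e\in\R^N$. Let $\bF=\lambda e\otimes e_1$ and $K'=K\fint|\omega_1|\dd\omega$. By the monotonicity of $\varphi$ and Lemma \ref{lem:psi}, every $\bG\in\R^{N\times d}$ satisfies
\[
\wW(\bG/\eps)\ge\fint\varphi(|e\cdot\bG\omega|)\dd\omega-2K\eps\ge K'|\bG^Te|-2K\eps .
\]
The right side is convex in $\bG$. Hence $Q\wW(\bF/\eps)\ge K'\lambda-2K\eps$.

We may change $r_n$ by a factor tending to $1$ so that $\lambda/r_n\in\mathbb N$; this does not affect $\nu$. Then $\phi_n(x)=\eps^{-1}(r_nu(x_1/r_n)-\lambda x_1)e$ is $\Z^d$-periodic. Since $u$ is monotone, the mean over $t$ of $|u(t+r\omega_1)-u(t)|/r$ is exactly $\lambda|\omega_1|$. Therefore
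\[
\limsup_nE_{\rho_n}(\bF/\eps,\phi_n)\le K'\lambda+\int\mathcal E\dd\nu+C_u\eps\le K'\lambda-\gamma+C_u\eps .
\]
For small $\eps$ this is less than $Q\wW(\bF/\eps)$. By Theorem \ref{thm:cell}, (iii) fails.
\end{proof}

\section{Potentials that are convex in the squared stretch}\label{sec:density}

Throughout this section $N=d$ and $W(z)=g(|z|^2)$, with $g$ convex. Note that \eqref{W} then forces $p\ge2$. We write
\[
\widehat W(\bB)=\fint g(\omega\cdot\bB\omega)\dd\omega,\qquad
f_*(\bF)=\min_{\bB\ge\bF^T\bF}\widehat W(\bB),\qquad
\Lambda_\rho(t)=\int_0^\infty\frac{1-\cos rt}{r^2}\dd\mu_\rho(r).
\]

\subsection{The explicit formula}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
\emph{Step 1 (Upper bound).} We recall why $Q\wW\le f_*$; compare \cite{Pipkin,LR}. If $\bB\ge\bF^T\bF$, then $\bF=\mathbb U\diag(a_1,\dots,a_d)\mathbb V\bB^{1/2}$ with $\mathbb U,\mathbb V$ orthogonal and $|a_i|\le1$. By rank-one convexity, $Q\wW$ of this matrix is separately convex in the $a_i$. When all $a_i=\pm1$, it is at most $\wW(\bB^{1/2})=\widehat W(\bB)$. The bound follows.

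By Proposition \ref{prop:sub}, in cases (a)--(c) it now suffices to show that $E_\rho(\bF,\phi)\ge f_*(\bF)$ for each $\rho=\rho_n$ and each $\phi$ with $[\phi]_\rho<\infty$. Case (b) then gives $Q\wW=f_*$ in every dimension, so that case (d) follows from Theorem \ref{thm:scales}.

\emph{Step 2 (Reduction to plane waves).} The functions $g_j(\tau)=\min_{t\ge0}\{g(t)+j(\tau-t)^2\}$ are convex, coercive and $C^1$. They increase to $g$ locally uniformly on $[0,\infty)$, so the corresponding minima increase to $f_*(\bF)$. We may therefore assume that $g$ is $C^1$.

Let $\bB$ attain the minimum, and put
\begin{equation}\label{stress}
\sigma(\omega)=g'(\omega\cdot\bB\omega),\qquad\Sigma=\fint\sigma(\omega)\,\omega\otimes\omega\dd\omega .
\end{equation}
The optimality conditions are $\Sigma\ge0$ and $\Sigma:(\bB-\bF^T\bF)=0$. By convexity,
\begin{equation}\label{tangent}
W(z)\ge g(\omega\cdot\bB\omega)+\sigma(\omega)\big(|z|^2-\omega\cdot\bB\omega\big).
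\end{equation}
We take $\omega=\hat\xi$ and $z=\bF\hat\xi+D_\xi\phi(x)$, and integrate. Since $D_\xi\phi$ has mean zero, Parseval's identity gives
\[
E_\rho(\bF,\phi)\ge f_*(\bF)+2\sum_{k\in2\pi\Z^d}|\hat\phi(k)|^2\fint\sigma(\omega)\Lambda_\rho(k\cdot\omega)\dd\omega .
\]
The interchange of sum and integral is allowed because $\sigma$ is bounded and $[\phi]_\rho<\infty$. It remains to prove that
\begin{equation}\label{crit}
\fint\sigma(\omega)\Lambda_\rho(k\cdot\omega)\dd\omega\ge0\qquad\text{for all }k\in\R^d .
\end{equation}

\emph{Step 3 (Monotone kernels).} In case (b), which contains case (a) for $d=2$, the kernel is a positive superposition of the functions $|\xi|^{2-d}\chi_{B(0,R)}$. So $\Lambda_\rho(t)$ is a positive superposition of the functions $\Cin(Rt)$, where $\Cin(t)=\int_0^t(1-\cos s)s^{-1}\dd s$.

The function $\Cin$ is even and increasing on $(0,\infty)$. Also $\Cin(t)/t^2$ is nonincreasing, because $1-\cos t\le2\Cin(t)$. For $t\le\pi$ this last inequality follows from the monotonicity of $(1-\cos s)/s^2$, and for $t\ge\pi$ it follows from $2\Cin(t)\ge2\Cin(\pi)\ge2$. Now \eqref{crit} follows from Lemma \ref{lem:sphere} and $\Sigma\ge0$.

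In case (a) with $d=3$, the kernel is a positive superposition of the functions $\chi_{B(0,R)}$. So $\Lambda_\rho(t)$ is a positive superposition of the functions $1-\sin(Rt)/(Rt)$, and \eqref{crit} follows from Lemma \ref{lem:ball}.

\emph{Step 4 (The quartic potential).} In case (c), $\sigma$ is a quadratic form on the sphere, and \eqref{stress} gives $\sigma=\frac d2\big((d+2)\,\omega\cdot\Sigma\omega-\tr\Sigma\big)$. By linearity and rotation we may take $\Sigma=e_1\otimes e_1$. It suffices to show that $\fint\sigma(\omega)(1-\cos k\cdot\omega)\dd\omega\ge0$ for all $k$. Let $t=|k|$, and let $\theta$ be the angle between $k$ and $e_1$. By the Funk--Hecke formula, this average equals
\[
1-J_0(t)+2J_2(t)\cos2\theta\quad(d=2),\qquad 1-j_0(t)+5j_2(t)\frac{3\cos^2\theta-1}2\quad(d=3),
\]
where $J_l$ and $j_l$ are the Bessel and spherical Bessel functions.

On $[0,5]$ the functions $J_2,J_3,j_2,j_3$ are nonnegative. Moreover, $(J_0+2J_2)'=-J_3$ and $(j_0+\frac52j_2)'=-\frac32j_3$. So both expressions are nonnegative there. For $t\ge5$ we have $J_0\le0.301$, $|J_2|\le0.314$, $j_0\le0.129$ and $|j_2|\le0.14$ \cite{AS}, so both are positive.
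\end{proof}

\subsection{Dependence on the kernel}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Here $g(\tau)=(\sqrt\tau-1)^2$. Let $\bF=\lambda e_1\otimes e_1$, and let $S'=\Sp\cap e_1^\perp$. We first find $k$ such that
\begin{equation}\label{ratio}
A_1:=\fint\Lambda_\rho(k\cdot\omega)\dd\omega<\frac{d-1}d\,A_2,\qquad\text{where }A_2:=\fint_{S'}\Lambda_\rho(k\cdot\omega)\dd\omega .
\end{equation}
As $a\to1$, $\Lambda_\rho(t)\to1-\cos t$ locally uniformly, so it is enough to check this limiting case.
\begin{itemize}
\item For $d=2$, take $|k|=7$ and $k_2=\pi$. Then $A_1=1-J_0(7)<1$ and $A_2=2$.
\item For $d=3$, take $|k|=5\pi/2$ and $|(k_2,k_3)|=4$. Then $A_1=1-2/(5\pi)<0.88$ and $A_2=1-J_0(4)>1.39$.
\end{itemize}
Since \eqref{ratio} is strict, we may take $k\in\mathbb Q^d$.

Choose $A_1/A_2<\alpha<\alpha'<(d-1)/d$, and set
\[
\eps=e^{-\alpha\lambda/(2\pi_d(0))},\qquad\eps'=e^{-\alpha'\lambda/(2\pi_d(0))}.
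\]
For fixed $b,\delta>0$ we have $\int_{-\delta}^\delta(\lambda^2t^2+b^2\eps^2)^{-1/2}\dd t\to\alpha/\pi_d(0)$ as $\lambda\to\infty$. Hence, for every continuous $h$,
\begin{equation}\label{equator}
\fint\frac{h(\omega)}{\sqrt{\lambda^2\omega_1^2+b^2\eps^2}}\dd\omega\longrightarrow\alpha\fint_{S'}h(\omega)\dd\omega .
\end{equation}
The same holds with $(\eps',\alpha')$ in place of $(\eps,\alpha)$.

We test the cell problem with the periodic function $\phi(x)=\eps\sin(k\cdot x)e_2$. Let $y=\lambda|\hat\xi_1|$ and $z=|D_\xi\phi(x)|\le|k|\eps$. Then
\[
W(\bF\hat\xi+D_\xi\phi)-W(\bF\hat\xi)=z^2-2\big(\sqrt{y^2+z^2}-y\big)\le z^2\Big(1-\frac1{\sqrt{y^2+|k|^2\eps^2}}\Big).
\]
The mean of $z^2$ in $x$ is $\eps^2(1-\cos k\cdot\xi)/|\xi|^2$. Theorem \ref{thm:cell} and \eqref{equator} give
\begin{equation}\label{gain}
f_\infty(\bF)\le\wW(\bF)-\eps^2\big(\alpha A_2-A_1+o(1)\big).
\end{equation}

To bound $Q\wW$ from below, take $\bB=\bF^T\bF+\eps'^2\bI$ in \eqref{stress}. Then $\sigma=1-(\lambda^2\omega_1^2+\eps'^2)^{-1/2}$. By \eqref{equator}, $\Sigma$ tends to the diagonal matrix with first entry $\frac1d$ and remaining entries $\frac1d-\frac{\alpha'}{d-1}>0$. So $\Sigma\ge0$ for large $\lambda$. By \eqref{tangent}, the function $\bG\mapsto\widehat W(\bB)+\Sigma:(\bG^T\bG-\bB)$ is then a convex minorant of $\wW$. Using $\sqrt{y^2+\eps'^2}-y\le\eps'^2/\sqrt{y^2+\eps'^2}$ and \eqref{equator} once more, we obtain
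\[
Q\wW(\bF)\ge\widehat W(\bB)-\eps'^2\tr\Sigma\ge\wW(\bF)-C\eps'^2 .
\]
Since $\eps'=o(\eps)$, comparison with \eqref{gain} proves the strict inequality.

Finally, use these kernels for even $n$, and the normalized indicator of $B(0,1/n)$ for odd $n$. By Theorem \ref{thm:explicit}, the odd terms $\Gamma$-converge to $I_{Q\wW}$, while the even terms have a different limit.
\end{proof}

\appendix
\section{Inequalities on the sphere}

Let $\bB=\diag(b_1,\dots,b_d)$ with $b_1\ge\dots\ge b_d$. Let $\sigma(\omega)=\chi(\omega\cdot\bB\omega)$, where $\chi$ is nondecreasing and bounded on $[b_d,b_1]$. We call an even continuous function $h\ge0$ on $[-1,1]$ \emph{admissible} if, on $(0,1]$, $h$ is nondecreasing and $h(t)/t^2$ is nonincreasing. We write $\bar h=\fint h(\omega_d)\dd\omega$.

\begin{lemma}\label{lem:sphere}
For every admissible $h$ and every $e\in\Sp$,
\begin{equation}\label{rearr}
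\fint\sigma(\omega)h(e\cdot\omega)\dd\omega\ge\fint\sigma(\omega)h(\omega_d)\dd\omega\ge d\,\bar h\fint\sigma(\omega)\omega_d^2\dd\omega .
\end{equation}
\end{lemma}

\begin{proof}
For the first inequality we use only that $h$ is even and nondecreasing on $[0,1]$. By approximation we may assume that $h$ is $C^1$ and that $e\cdot e_d\ne0$. Let $J(e)$ denote the left side, and move $e$ along the curve $e(s)=\exp(-s\bB)e/|\exp(-s\bB)e|$. Its velocity at a point $e$ is $-w$, where $w=\bB e-(e\cdot\bB e)e$ is orthogonal to $e$. Thus
\[
\frac{\mathrm d}{\mathrm ds}J=-\fint\sigma(\omega)\,h'(e\cdot\omega)\,(w\cdot\omega)\dd\omega .
\]
The isometry $\omega\mapsto\omega^*=2(e\cdot\omega)e-\omega$ preserves $e\cdot\omega$ and reverses the sign of $w\cdot\omega$. It also satisfies
\[
\omega\cdot\bB\omega-\omega^*\cdot\bB\omega^*=4(e\cdot\omega)(w\cdot\omega).
\]
Since $th'(t)\ge0$ and $\chi$ is nondecreasing, $(\sigma(\omega)-\sigma(\omega^*))h'(e\cdot\omega)(w\cdot\omega)\ge0$. So $J$ is nonincreasing along the curve. As $s\to\infty$, $e(s)$ tends to an eigenvector for $b_d$, where $J$ takes the value $J(e_d)$.

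For the second inequality, write $\omega=(\sqrt{1-t^2}\,\omega',t)$ with $\omega'\in\mathbb S^{d-2}$. For fixed $\omega'$, the quantity $\omega\cdot\bB\omega$ is nonincreasing in $|t|$. Hence the mean of $\sigma$ over $\omega'$ is nonincreasing in $|t|$, and so is $h(t)/t^2$. Apply Chebyshev's integral inequality to these two functions, with the probability density $d\,t^2\pi_d(t)$.
\end{proof}

The function that arises from a ball in three dimensions is not monotone, and it needs a further argument.

\begin{lemma}\label{lem:ball}
Let $d=3$, let $\chi$ be continuous, and let $h(t)=M(kt)$, where $M(t)=1-\sin t/t$ and $k>0$. Then for every $e\in\mathbb S^2$,
\[
\fint\sigma(\omega)h(e\cdot\omega)\dd\omega\ge3\bar h\fint\sigma(\omega)\omega_3^2\dd\omega .
\]
\end{lemma}

\begin{proof}
The function $M(t)/t^2$ is nonincreasing on $(0,\infty)$, by the classical inequality $3\sin t\le t(2+\cos t)$. The function $M$ increases up to $t_1=4.4934\ldots$, where it takes its maximum $c_+\in(1.217,1.218)$, and $M\ge0.87$ on $[t_1,\infty)$. If $k\le4.49$, then $h$ is admissible and Lemma \ref{lem:sphere} applies. So let $k>4.49$. Then $h_-\le h\le h_+$, where
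\[
h_+(t)=\max_{[0,|t|]}h,\qquad h_-=\min\{h,0.87\},
\]
and both $h_+$ and $h_-$ are admissible. Recall that in three dimensions $|\omega_3|$ is uniformly distributed on $[0,1]$.

\emph{Step 1 (Level sets).} By continuity we may assume that $b_1>b_2$. The inequality is an equality for constant $\sigma$. By the layer-cake formula, it therefore suffices to treat the indicator of $L=\{\omega\cdot\bB\omega>\tau\}$, with $b_3<\tau<b_1$. Let $K$ be the complement of $L$, and let $q(t)$ be the fraction of the circle $\{\omega_3=t\}$ that lies in $K$. With normalized surface measure, we must prove one of the two equivalent inequalities
\begin{equation}\label{two}
\int_Kh(e\cdot\omega)\dd\omega\le3\bar h\int_0^1q\,t^2\dd t,\qquad
\int_Lh(e\cdot\omega)\dd\omega\ge3\bar h\int_0^1(1-q)\,t^2\dd t .
\end{equation}

\emph{Step 2 (Comparison with a band).} Let $P(x)$ be the probability that $\cos^2\theta\le x$, for a uniform angle $\theta$. Then
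\[
q(t)=P\Big(\frac{\alpha}{1-t^2}-\alpha'\Big),\qquad\alpha=\frac{\tau-b_3}{b_1-b_2}>0,\quad\alpha'=\frac{b_2-b_3}{b_1-b_2}\ge0 .
\]
For the band $\{|\omega_1|\le b\}$, the corresponding fraction is $q_b(t)=P(b^2/(1-t^2))$. Choose $b\in(0,1)$ with $\int_0^1q_bt^2=\int_0^1qt^2$. The difference of the two arguments of $P$ is $(\alpha-b^2)/(1-t^2)-\alpha'$, which is either nonpositive or increasing. So $q-q_b$ changes sign at most once, from negative to positive. As $h_\pm/t^2$ is nonincreasing, it follows that $\int_0^1(q-q_b)h_\pm\le0$. Combining this with the first inequality in \eqref{rearr} for the indicator of $L$, we get
\begin{equation}\label{band}
\int_Kh(e\cdot\omega)\dd\omega\le\int_0^1q_bh_+\dd t,\qquad\int_Lh(e\cdot\omega)\dd\omega\ge\int_0^1(1-q_b)h_-\dd t .
\end{equation}

Next, the ratios
\[
\frac{\int_0^1q_bh_+}{\int_0^1q_bt^2}\qquad\text{and}\qquad\frac{\int_0^1(1-q_b)h_-}{\int_0^1(1-q_b)t^2}
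\]
are nondecreasing in $b$. Indeed, they are the averages of $h_\pm(\omega_3)/\omega_3^2$ over the band and over its complement, with respect to $\omega_3^2\dd\omega$. The corresponding average over the circle $\{\omega_1=u\}$ is nondecreasing in $|u|$.

We have $3\int_0^1q_{1/2}t^2=11/16$. Hence \eqref{band} gives the first inequality in \eqref{two} when $b\le1/2$, and the second when $b\ge1/2$, provided that
\begin{equation}\label{half}
\int_0^1q_{1/2}h_+\dd t\le\frac{11}{16}\,\bar h,\qquad\int_0^1(1-q_{1/2})h_-\dd t\ge\frac5{16}\,\bar h .
\end{equation}

\emph{Step 3 (The band $b=1/2$).} Let $\Si$ be the sine integral, so that $\bar h=1-\Si(k)/k$. We use the values $\Si(\pi)>1.851$ and $\Si(2.8)<1.8322$, and the bounds $1.41<\Si(k)<1.68$ for $k>4.49$ \cite{AS}. Note that $\int_0^1q_{1/2}=1/2$ and $q_{1/2}\ge P(1/4)=1/3$. Therefore
\[
\int_0^1q_{1/2}h_+\dd t\le\frac{c_+}2-\frac1{3k}\int_0^\pi(c_+-M)\dd t\le0.609-\frac{0.84}k\le\frac{11}{16}\Big(1-\frac{1.68}k\Big),
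\]
where the last step holds for $k\ge4.02$.

On $(0,\infty)$, the inequality $\sin t/t>0.13$ holds exactly on an interval $(0,t_2)$, with $2.75<t_2<2.8$. So $\int_0^\infty(0.87-M)_+\dd t=\Si(t_2)-0.13\,t_2<1.475$. Therefore
\[
\int_0^1(1-q_{1/2})h_-\dd t\ge0.435-\frac2{3k}\cdot1.475\ge0.435-\frac{0.984}k\ge\frac5{16}\Big(1-\frac{1.41}k\Big),
\]
where the last step holds for $k\ge4.44$. This proves \eqref{half}, and with it the lemma.
\end{proof}

\end{document}
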